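\documentclass[11pt]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}

\title{Selective Disclosure of Arbitrary Data:\\ Equilibrium and Optimal Finite-Sample Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender who wants a high action holds a dataset of unknown size and may delete observations before a receiver sees it. Gao (2022) solves a continuum version of this game with finitely many states, finitely many outcomes, and a smooth distribution of dataset sizes. We remove all three restrictions. For arbitrary state and outcome spaces and any prior, an imitation equilibrium exists, its outcome is the isotonic regression of the state on the dataset, and its strategies are the solutions of a transport problem. In the same generality, this outcome is the limit of games with $N$ trials. With finitely many states and outcomes and Lipschitz densities, payoffs at interior dataset sizes converge at rate $\sqrt{\log N/N}$, and this rate is optimal, logarithm included. Limits of strategies are imitation strategies for senders whose limit payoff differs from their full-information payoff. For the other senders they need not be.
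\end{abstract}

\section{Introduction}

Regulators, editors and investors often act on data chosen by an interested party. They can usually check that each submitted observation is genuine, but they rarely know how many were collected. \citet{Gao22} studies this problem with a continuum of data. In state $j$ the sender holds the dataset $\mu f_j$, where $f_j$ is the distribution of one observation and the mass $\mu$ is private. The main theorem of that paper gives an essentially unique \emph{imitation equilibrium}, in which a sender either discloses everything or trims the data until it looks like a complete dataset from a better state.

That equilibrium is built one payoff frontier at a time. The construction needs finitely many states and outcomes, and a density for $\mu$ that is continuous, infinitely left-differentiable, and zero at the top of its support. It therefore does not cover an effect size that varies continuously, real-valued measurements, or a positive chance that the sender has no data at all.

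Our first result, Theorem \ref{thm:main}, shows that existence and uniqueness need none of these assumptions. States and outcomes may lie in any standard Borel spaces, and the distribution of $\mu$ may be arbitrary and depend on the state. The outcome is the least-squares approximation of the state by an increasing function of the dataset. The strategies are exactly the ways of transporting the gains of overvalued senders to the losses of undervalued senders whom they can imitate.

The continuum model is useful to the extent that it approximates finite samples. Theorem \ref{thm:limit} shows that it does so in the same generality, when the data come from $N$ trials that each survive with probability $\mu$. Theorem \ref{thm:rate} then finds the speed of convergence with finitely many states and outcomes, for which \citet{Gao22} gives no rate. Sampling noise has order $N^{-1/2}$, but the optimal bound on payoffs is $\sqrt{\log N/N}$. The extra factor arises because a message that is almost never imitated must stay many standard deviations out of its imitators' reach.

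Finally, \citet{Gao22} proves a partial convergence result for strategies and leaves open what happens to senders who receive their full-information payoff. Proposition \ref{prop:strat} settles this. Such senders can keep sending datasets that resemble no state, even as $N\to\infty$.

\subsection{Related literature}

\citet{Grossman81} and \citet{Milgrom81} show that verifiable information unravels. \citet{Dye85}, \citet{Shin03} and \citet{Dziuda11} show that it need not when the amount of evidence is uncertain. Our model, the notion of imitation equilibrium, the distinguishability factors and the burden of proof are all taken from \citet{Gao22}. Our comparisons are with the arXiv text of that paper.

For finitely many types, \citet{Hart17} prove that truth-leaning equilibria exist and yield the receiver's commitment outcome; see also \citet{Glazer06} and \citet{BenPorath19}. \citet{Rappoport25} characterizes this outcome, and \citet{GT26} relate it to coalition-proofness. \citet{Jiang19} allows countably many types, with finitely many states and no infinite descending chain of messages. These papers allow more general receiver preferences than we do, but their results do not cover a continuum of datasets. With finitely many types, our description of the outcome restates the results of \citet{Hart17} and \citet{Rappoport25} for a receiver who plays the posterior mean.

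We use two classical tools: isotonic regression \citep{Brunk65,RWD88} and the coupling theorem of \citet{Strassen65}. The latter plays the role that network flows play in finite persuasion problems \citep{Sher14}. The proof of Theorem \ref{thm:limit} uses rejection sampling and a separation argument in the style of \citet{Nachbin65}. One step in the proof of Theorem \ref{thm:rate} is in the spirit of proximity arguments in separable optimization \citep{HS90}.

\section{Model}

\textbf{States and payoffs.} A state $j$ is drawn from a prior $\beta_0$ on a standard Borel space. Its value $\theta_j$ is a bounded Borel function of $j$, normalized to lie in $[-1,1]$. We write $\theta$ for the random value. The receiver's action is the posterior mean of $\theta$, and the sender's payoff is that action.

\textbf{Evidence.} Observations lie in a standard Borel space $\cD$. We fix a compact metric that generates its $\sigma$-algebra. This is always possible, and no primitive is assumed continuous in it. A dataset is a finite measure $t$ on $\cD$, with total mass $|t|$. The set $\cM$ of datasets is Polish under weak convergence, and the setwise order $m\le t$ is a closed partial order on it. ``Increasing'' always means weakly increasing, and an \emph{upper set} is a set with an increasing indicator.

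In a \emph{continuum game}, the sender's type is $T=\mu f_j$. Here $j\mapsto f_j$ is a one-to-one Borel map into the probability measures on $\cD$, and $\mu\in[0,1]$ has conditional distribution $G_j$. In a \emph{finite-data game}, the type consists of at most $N$ observations, each of mass $1/N$.

To treat both at once, we call any joint law of $(j,T)$ a \emph{data game}. It comes with a Borel set of possible pairs $(j,t)$ that carries the law. Let $\cT$ be the set of possible types, $q$ the law of $T$, and $\pi(t)=\E[\theta\mid T=t]$ the \emph{face value} of $t$. In a continuum game we take $\pi(\mu f_j)=\theta_j$ for $\mu>0$, and $\pi(0)$ in the convex hull of the values.

\textbf{Messaging and inference.} Type $t$ may send any admissible $m\le t$. In a continuum game every dataset is admissible. In a finite-data game observations cannot be split. In general we require only that $0$ and all types be admissible. Let $\lo(m)$ and $\hi(m)$ be the infimum and supremum of $\theta_j$ over possible pairs $(j,t)$ with $t\ge m$, and put $\lo(m)=1$ if there are none. Both are universally measurable, since projections of Borel sets are, and $\lo$ is increasing.

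In a continuum game, $\mu f_j$ can send $\mu'f_k$ if and only if $\mu'\le\mu/r_j(k)$, where
\[
r_j(k)=\operatorname*{ess\,sup}\frac{df_k}{df_j}
\]
is the \emph{distinguishability factor}. It is infinite if $f_k$ is not absolutely continuous with respect to $f_j$.

\subsection{Equilibrium}

The sender's strategy is a Borel kernel $\sigma$ from types to feasible messages, and $M$ denotes the message sent. The receiver's strategy is a universally measurable function $a$. Its \emph{outcome} is the increasing function $U(t)=\sup\{a(m): m\le t \text{ admissible}\}$, defined on all of $\cM$.

\begin{definition}
The pair $(\sigma,a)$ is an \emph{imitation equilibrium} if:
\begin{enumerate}
\item[a.] $a(M)=\E[\theta\mid M]$ almost surely, and $\lo(m)\le a(m)\le\hi(m)$ for every message that some type can send;
\item[b.] $a(M)=U(T)$ almost surely;
\item[c.] almost surely $M\in\cT$, and $M\ne T$ if and only if $\pi(T)<U(T)$.
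\end{enumerate}
\end{definition}

Conditions (a) and (b) describe a perfect Bayesian equilibrium.\footnote{With finitely many states, the bounds in (a) say that $a(m)$ is the mean of a belief over types that can send $m$. In general they also allow limits of such means. This is unavoidable: if $\mu=1$ is known and $\theta$ is uniform on $(0,1)$, unraveling requires the action $0$ after the empty message.} In (b), the sender compares all feasible messages, on or off the path. Condition (c) is the imitation requirement of \citet{Gao22}. With finitely many types, the truth-leaning equilibria of \citet{Hart17} satisfy it.

\subsection{Example}\label{sec:example}

There are three equally likely states with $\theta_j=j-2$ for $j=1,2,3$, and three outcomes. Let $f_j(d)=1/2$ if $d=j$ and $f_j(d)=1/4$ otherwise, so that $r_j(k)=2$ for $j\neq k$. In every state $\mu$ has density $g(\mu)=2(1-\mu)$. Define the increasing function
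\[
\psi(s)=\frac{3s-1}{4-6s}\ \text{ on }[0,\tfrac13],\qquad
\psi(s)=\frac{3s-1}{5-9s}\ \text{ on }[\tfrac13,\tfrac12],\qquad
\psi(s)=1\ \text{ on }[\tfrac12,1].
\]
For $s<1/3$, type $2sf_1$ mixes between $sf_2$ and $sf_3$ so that the two messages have the same posterior mean. These three types have densities $2g(2s)$, $g(s)$ and $g(s)$, so the common mean is $\psi(s)<0$. For $1/3<s<1/2$, types $2sf_1$ and $2sf_2$ both send $sf_3$, whose mean is $\psi(s)>0$. All other types are truthful, and unused messages receive $\lo$. The payoffs are
\[
u(\mu f_1)=\psi(\mu/2),\qquad u(\mu f_2)=\max\{\min(\psi(\mu),0),\psi(\mu/2)\},\qquad u(\mu f_3)=\psi(\mu).
\]
No deviation is profitable, because $\psi(\mu/2)\le u(\mu f_j)\le\psi(\mu)$ for all $j$ and $u\geq\lo$. This game satisfies the assumptions of \citet{Gao22}. It will provide the lower bound in Theorem \ref{thm:rate}.

\section{Construction and characterization}

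Let $u$ minimize $\E(\theta-h(T))^2$ among increasing Borel functions $h:\cM\to[-1,1]$. This is the \emph{isotonic regression} of $\theta$ on $T$. Write $\xi=u-\pi$ for the amount by which it overvalues a type. An \emph{imitation plan} is a measure $\gamma$ on $\{(t,m):m\le t\}$ with first marginal $\xi^+q$ and second marginal $\xi^-q$.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Every data game has an imitation equilibrium. Moreover:
\begin{enumerate}
\item The outcome of every imitation equilibrium equals $u$ almost everywhere.
\item Up to null sets, the equilibrium strategies correspond one-to-one to the imitation plans. A type with $\xi(t)>0$ draws a message from $\gamma(\cdot\mid t)$, and all other types are truthful. Almost surely, $M\neq T$ implies $\pi(T)<u(T)=u(M)<\pi(M)$.
\item Suppose that in a continuum game the $G_j$ have uniformly bounded densities $g_j$, continuous on $(0,\infty)$. Then for almost every $j$, the increasing function $\mu\mapsto u(\mu f_j)$ is continuous at each $\mu>0$ with $g_j(\mu)>0$.
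\item In a continuum game with finitely many states, the equilibrium can be chosen so that (b) and (c) hold for every type.
\end{enumerate}
\end{theorem}

Parts 3 and 4 recover the continuity and the type-by-type optimality in the theorem of \citet{Gao22}, without differentiability.\footnote{Positivity of the density matters in part 3. Take two equally likely states with values $0$ and $1$, distinguishability factor $2$, and the double-triangular density of \citet{Gao22}, which vanishes at $1/2$ and $1$. In the high state, the payoff is $1$ for $\mu>1/2$ and is bounded away from $1$ for $\mu<1/2$.}

\subsection{Construction of the equilibrium}

The proof is in Appendix \ref{app:main}. The first-order condition for $u$ says that $\xi^+q$ stochastically dominates $\xi^-q$. Strassen's theorem turns this dominance into a plan. Under a plan, the excess payoff of those who imitate a message equals the shortfall of the honest type who owns it. That equality is Bayes' rule. No payoff frontier has to be traced, which is why no smoothness is needed.

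\subsection{A separation theorem}

For $v\in\mathbb{R}$ and a set $A$ of datasets, let $\Phi_v(A)=\E[(\theta-v)\one_A(T)]$. The next result extends the separation theorem of \citet{Gao22} to all data games.

\begin{proposition}[Separation]\label{prop:sep}
If $h$ is bounded, $q$-measurable and increasing on $\cT$, then
\begin{equation}\label{eq:vi}
\E[(\theta-u(T))h(T)]\le0,
\end{equation}
with equality if $h$ is a function of $u$. The set $\{u>v\}$ maximizes $\Phi_v$ among $q$-measurable upper sets of $\cT$, and up to a null set it is contained in every maximizer.
\end{proposition}

It follows that the receiver gains nothing by committing to a deterministic mechanism. If the receiver's marginal payoff at action $v$ is $c(v)(\theta-v)$ with $c\ge0$, then a mechanism with increasing outcome $h$ is worth a constant plus $\int_{-1}^1c(v)\Phi_v(\{h>v\})\,dv$, and $u$ maximizes the integrand at every $v$.

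\begin{corollary}[Burden of proof]\label{cor:burden}
In a continuum game, the outcome depends on the distributions $f_j$ only through the factors $r_j(k)$. If the $G_j$ have no atoms, then $\hat\mu_j(v)=\inf\{\mu:u(\mu f_j)>v\}$ solves
\[
\max_b\int(\theta_j-v)\big(1-G_j(b_j)\big)\,\beta_0(dj)\quad\text{subject to}\quad b_j\le r_j(k)\,b_k\ \text{ whenever }r_j(k)<\infty,
\]
where $b$ ranges over measurable functions with values in $[0,\infty]$.
\end{corollary}

\section{Relationship to finite data}

Given a continuum game, define the \emph{$N$-trial game} as follows. Conditional on $(j,\mu)$, each of $N$ independent trials survives with probability $\mu$, and a surviving trial yields a draw from $f_j$. The sender holds the resulting dataset $T_N$. Let $u_N$ be the imitation equilibrium outcome, and let $\cL_N=\E(\theta-u_N(T_N))^2$ and $\cL=\E(\theta-u(T))^2$ be the receiver's losses.

\begin{theorem}[Convergence]\label{thm:limit}
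For every continuum game, $\cL_N$ decreases to $\cL$ and
\begin{equation}\label{eq:energy}
\E\big(u_N(T_N)-u(T)\big)^2\le\cL_N-\cL .
\end{equation}
If $\cD$ is finite, $\inf_{j,d}f_j(d)>0$, and the $G_j$ have uniformly bounded densities, then both sides are $O(N^{-1/2})$. In some such game, both sides are at least a positive multiple of $N^{-1/2}$.
\end{theorem}

The key is that a sender who can imitate a state in the continuum can also imitate it exactly, in distribution, with finite data. It is enough to keep each observation with a probability proportional to its likelihood ratio.

We next ask how close the payoff of a given dataset is to its limit. Call a continuum game \emph{regular} if it has finitely many states, each of positive probability, and finitely many outcomes, every $f_j$ has full support, and every $G_j$ has a density $g_j$ that is continuous on $[0,\infty)$ and positive on $(0,1)$. Let $\omega$ be the largest of the moduli of continuity of the $g_j$.

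As in \citet{Gao22}, we now allow any finite-data game in which the sender receives $n\le N$ independent draws from $f_j$ with probability $g_{j,N}(n)$. Its outcome is again denoted $u_N$. Put
\[
w_N=\sqrt{\frac{\log N}{N}},\qquad \epsilon_N=\max_{j,n}\big|Ng_{j,N}(n)-g_j(n/N)\big| .
\]

\begin{theorem}[Optimal rate]\label{thm:rate}
\begin{enumerate}
\item For every regular game and every $\mu_0\in(0,1/2)$ there is a constant $C$ such that, for all $N\geq2$,
\[
\max_j\ \sup_{\mu_0\le\mu\le1-\mu_0}\big|u_N(\mu f_j)-u(\mu f_j)\big|\le C\big(w_N+\omega(w_N)+\epsilon_N\big).
\]
In particular, the error is $O(w_N)$ if the densities are Lipschitz and $\epsilon_N=O(w_N)$.
\item In the example of Section \ref{sec:example}, with $\mu_0=1/4$ and any sequence with $\epsilon_N\to0$, the left side is at least $cw_N$ for some $c>0$ and all large $N$.
\end{enumerate}
\end{theorem}

For Lipschitz densities, $\epsilon_N=O(N^{-1/2})$ in the $N$-trial game, since $(N+1)g_{j,N}(n)$ is the mean of $g_j$ under a $\mathrm{Beta}(n+1,N-n+1)$ law. The same bound holds when $g_{j,N}(n)$ is proportional to $g_j(n/N)$.

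To see the source of the logarithm, consider $\frac13f_2$ in the example. This is the point at which state-2 senders stop being imitated. For a nearby finite dataset to earn almost $\theta_2$, only a fraction of about $N^{-1/2}$ of the marginal state-1 senders can imitate it. So it must lie of order $\sqrt{\log N}$ standard deviations beyond their typical reach.

The restriction to $\mu\ge\mu_0$ cannot be dropped, although \citet{Gao22} states convergence uniformly over all types. Take the two-state example of that paper. There $\theta\in\{0,1\}$ with equal probabilities, outcome 1 has probability $p=0.4$ or $p=0.6$ respectively, and $g$ is triangular, so the limit payoff is $4/13$ for small $\mu>0$. Let $g_{j,N}(n)$ be proportional to $g(n/N)$. The probability of never observing outcome 1 is asymptotic to $4N^{-2}(1-p)/p^2$, so the mean of $\theta$ on this event tends to $8/35$. The event is the complement of an upper set, so \eqref{eq:vi} gives $\limsup u_N(0)\le8/35<4/13$. Since $u_N(\mu f_j)=u_N(0)$ for $\mu<1/N$, convergence is not uniform near zero.

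Our last result concerns the message $M_N$ sent in an arbitrary imitation equilibrium of the $N$-trial game.

\begin{proposition}[Strategies]\label{prop:strat}
\begin{enumerate}
\item In any continuum game, let $(T,M)$ be a subsequential limit in distribution of $(T,M_N)$. Some imitation equilibrium has $\sigma(\cdot\mid t)$ equal to the law of $M$ given $T=t$, for almost every $t$ with $u(t)\ne\pi(t)$.
\item The exception is necessary. There are a regular three-state game and a $\delta>0$ such that, along every sequence of imitation equilibria, $\liminf_N\Pr(\operatorname{dist}(M_N,\cT)\ge\delta)\ge1/27$.
\end{enumerate}
\end{proposition}

\section{Conclusion}

Imitation equilibrium exists and has a unique outcome for any statistical model, and finite samples approach that outcome. With finitely many states and Lipschitz densities, the optimal rate for payoffs is $\sqrt{\log N/N}$. Two limitations remain. With infinitely many states, we obtain optimality for almost every type only. And for infinitely many states we have an optimal rate in mean square, but no uniform rate: the constant in Theorem \ref{thm:rate} depends on the number of states.

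\appendix

\section{Construction and uniqueness of the equilibrium}\label{app:main}

We use Strassen's theorem in the form given by \citet[Theorem 1]{KKO77}. \emph{Let $\nu_1,\nu_2$ be probability measures on a Polish space with a closed partial order. If $\int h\,d\nu_1\ge\int h\,d\nu_2$ for every bounded increasing Borel $h$, then some probability measure on $\{(t,m):t\ge m\}$ has marginals $\nu_1$ and $\nu_2$.}

\begin{lemma}\label{lem:plan}
The regression $u$ exists and is unique up to $q$-null sets. An imitation plan exists, and every plan is concentrated on pairs with $u(t)=u(m)$.
\end{lemma}

\begin{proof}
The increasing Borel functions with values in $[-1,1]$ form a convex subset of $L^2(q)$. It is closed, because the $\limsup$ of an almost everywhere convergent subsequence is increasing. Since $\E(\theta-h(T))^2$ equals $\int(\pi-h)^2dq$ plus a constant, $u$ is the projection of $\pi$ onto this set.

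Truncating to $[-1,1]$ does not raise the loss, so $u$ is also optimal among all bounded increasing Borel functions. Comparing it with $u+\epsilon h$, $u\pm\epsilon$ and $(1\pm\epsilon)u$ gives
\[
\int\xi h\,dq\ge0\ \text{ for all bounded increasing Borel }h,\qquad\int\xi\,dq=\int\xi u\,dq=0 .
\]
So $\xi^+q$ and $\xi^-q$ have equal mass, and the first dominates the second. If this mass is zero, take $\gamma=0$. Otherwise normalize and apply Strassen's theorem. For any plan, $\int(u(t)-u(m))\,d\gamma=\int\xi u\,dq=0$, and the integrand is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
Both marginals of a plan are absolutely continuous with respect to $q$. Hence
\[
\E[(\theta-u(T))h(T)]=-\int\xi h\,dq=\int(h(m)-h(t))\,d\gamma\le0,
\]
with equality when $h$ is a function of $u$. For an upper set $A$ it follows that
\[
\Phi_v(A)\le\int_A(u-v)\,dq\le\int(u-v)^+dq=\Phi_v(\{u>v\}).
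\]
The second inequality is strict unless $A$ contains almost all of $\{u>v\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Take any plan $\gamma$, and define $\sigma$ as in part 2. On $\{\xi>0\}$ the measures $q$ and $\xi^+q$ have the same null sets. So almost surely $M\le T$, $M\in\cT$ and $u(M)=u(T)$. Also $\xi(M)<0$ whenever $\xi(T)>0$, so $M\ne T$ exactly when $\xi(T)>0$. For bounded Borel $\phi$,
\begin{equation}\label{eq:bayes}
\E[(\theta-u(M))\phi(M)]=-\E[\xi(T)\phi(M)]=\int\phi\,\xi^-dq-\int\phi(m)\,d\gamma=0 .
\end{equation}
Thus $u(M)=\E[\theta\mid M]$.

Since $\lo(M)\le\theta\le\hi(M)$ almost surely, there is a Borel set $M_0$ with $\Pr(M\in M_0)=1$ on which $\lo\le u\le\hi$. Put $a=u$ on $M_0$ and $a=\lo$ elsewhere. This gives (a).

Almost every type has $\lo(t)\le u(t)$. If $\xi(t)\ge0$, this follows from $\lo\le\pi$ almost everywhere. If $\xi(t)<0$, then $t$ is truthful, so almost every such $t$ lies in $M_0$. Because $u$ and $\lo$ are increasing, almost every $t$ has $a(m)\le u(t)$ for all $m\le t$. Hence $U(T)=u(T)=a(M)$ almost surely, which gives (b) and (c).

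\emph{Parts 1 and 2.} Take any imitation equilibrium. By (b), its outcome $U$ is $q$-measurable. By (a) and (b), $\theta-U(T)$ is orthogonal to every bounded function of $M$, including $U(T)=a(M)$ and $u(M)$. Therefore
\[
\E\big[(\theta-U(T))(u(T)-U(T))\big]=\E\big[(\pi(T)-U(T))(u(T)-u(M))\big]\le0,
\]
because $u(T)\ge u(M)$, and $\pi(T)<U(T)$ whenever $M\ne T$. Proposition \ref{prop:sep} gives $\E[(\theta-u(T))(U(T)-u(T))]\le0$. Adding the two inequalities yields $\E(U(T)-u(T))^2\le0$.

By (c), the truthful types are then those with $\xi\le0$. Reading \eqref{eq:bayes} in reverse shows that $\xi^+(t)\,q(dt)\,\sigma(dm\mid t)$ is a plan. The existence argument showed that every plan arises in this way.

\emph{Part 3.} Fix $v<v'$. Let $A=\{u>v\}$, $A'=\{u>v'\}$, $b_j=\hat\mu_j(v)$ and $b_j'=\hat\mu_j(v')\ge b_j$. For $\lambda>1$, compare $A'$ with $A'\cap\lambda A$, and $A$ with $A\cup\lambda^{-1}A'$. Proposition \ref{prop:sep} gives
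\[
\Phi_{v'}(A'\setminus\lambda A)\ge0\ge\Phi_v(\lambda^{-1}A'\setminus A).
\]
In state $j$, up to endpoints, these two sets consist of the masses with $b_j'<\mu<\lambda b_j$ and with $b_j'/\lambda<\mu<b_j$. Each has conditional probability at most $(\lambda-1)\sup g_j$. After division by $\lambda-1$, both probabilities converge as $\lambda\downarrow1$ to $\kappa_j$, where $\kappa_j=b_jg_j(b_j)$ if $0<b_j=b_j'<\infty$ and $\kappa_j=0$ otherwise. By dominated convergence,
\[
\int(\theta_j-v')\kappa_j\,d\beta_0\ge0\ge\int(\theta_j-v)\kappa_j\,d\beta_0 .
\]
So $\kappa_j=0$ for almost every $j$, simultaneously for all rational $v<v'$. A jump at $\mu>0$ with $g_j(\mu)>0$ would give $b_j=b_j'=\mu$, and hence $\kappa_j>0$, for some rational pair.

\emph{Part 4.} Replace $u$ by $\max(u,\lo)$, which is increasing and almost everywhere the same. Put $a=\min(u,\pi)$ on $\cT$ and $a=\lo$ elsewhere. This leaves $a(M)$ unchanged almost surely, and (a) holds. Also $a\le u$, so $U\le u$, with equality almost everywhere.

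For $t=\mu f_j$, a message $m\le t$ outside $\cT$ yields $\lo(m)\le\lo(t)\le a(t)$. Moreover $a$ is increasing on each ray $\{sf_k:0<s\le1\}$. So $U(t)$ is attained at $0$ or at one of the finitely many messages $(\mu/r_j(k))f_k$. If $\pi(t)\ge U(t)$, then $a(t)\geq U(t)$ and truth is optimal. If $\pi(t)<U(t)$, truth is not optimal. On the null set where (b) or (c) fails, let each type be truthful in the first case and send such a maximizer in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:burden}]
By Proposition \ref{prop:sep}, $u$ is the almost everywhere unique minimizer of the loss among bounded measurable functions that are increasing on $\cT$. As a problem in the variables $(j,\mu)$, this depends on the $f_j$ only through the order on $\cT$, which $r$ determines. The thresholds $\hat\mu_j(v)$ satisfy the constraints because $u$ is increasing. Conversely, any feasible $b$ defines the upper set $\{\mu f_j:\mu>b_j\}$ of $\cT$, and the objective is $\Phi_v$ of this set.
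\end{proof}

\section{Proof of convergence to the continuum}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\emph{The inequality.} Take $u_N$ to be the regression in the $N$-trial game. Let $t\le t'$ be continuum types. Draw a sample for $t'$, and keep each observation $d$ independently with probability $(dt/dt')(d)$. The result is a sample for $t$. Hence $t\mapsto\E[u_N(T_N)\mid T=t]$ is increasing on $\cT$. Given $T$, the sample is independent of the state. Proposition \ref{prop:sep} therefore gives $\E[(\theta-u(T))(u(T)-u_N(T_N))]\ge0$. Expanding the square in $\cL_N$ proves \eqref{eq:energy}.

\emph{Monotonicity.} Given $T_{N+1}$, we obtain $T_N$ by placing the observations in $N+1$ slots at random, deleting the last slot, and rescaling. Emptying some slots beforehand can only shrink the result. So $\E[u_N(T_N)\mid T_{N+1}]$ is an increasing function of $T_{N+1}$. The random placement is independent of the state, so by Jensen's inequality this function has loss at most $\cL_N$. Thus $\cL_{N+1}\le\cL_N$.

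\emph{The limit.} We claim that $u$ is an $L^2(q)$ limit of continuous increasing functions with values in $[-1,1]$. Since $u+1$ is a uniform limit of positive combinations of indicators of Borel upper sets, it suffices to approximate one such indicator $\one_A$.

Choose compact sets $K\subseteq A$ and $K'\subseteq\cM\setminus A$ that together carry almost all of $q$. If $m\in K$ and $t\in K'$, then $m\not\le t$, so $\int\phi\,dm>\int\phi\,dt$ for some continuous $\phi\ge0$. After an affine rescaling, this gives a continuous increasing function that is above $1$ at $m$ and below $0$ at $t$. By compactness of $K'$, a finite minimum of such functions is above $1$ at $m$ and below $0$ on $K'$. By compactness of $K$, a finite maximum of these minima is above $1$ on $K$ and below $0$ on $K'$. Truncating to $[0,1]$ proves the claim.

By the law of large numbers, $T_N\to T$ almost surely. So for every bounded continuous increasing $h$ we have $\limsup\cL_N\le\lim\E(\theta-h(T_N))^2=\E(\theta-h(T))^2$. The claim now gives $\cL_N\to\cL$.

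\emph{The rate.} Using $u$ itself in the $N$-trial game gives $\cL_N-\cL\le4\,\E|u(T_N)-u(T)|$. Let $\zeta=\max_d|T_N(d)-T(d)|/f_j(d)$. If $\zeta\le s$, then
\[
|u(T_N)-u(T)|\le u((\mu+s)f_j)-u((\mu-s)^+f_j).
\]
The right side has integral at most $4s$ over $\mu\in[0,1]$, because $u$ is increasing with range in $[-1,1]$. By Hoeffding's inequality, $\Pr(\zeta\ge kN^{-1/2}\mid j,\mu)\le2|\cD|e^{-ck^2}$ for a constant $c>0$. Summing over the events $k\le\zeta\sqrt N<k+1$, and using the bound on the densities, gives $O(N^{-1/2})$.

\emph{Sharpness.} Take two equally likely states with $\theta_1=0$, $\theta_2=1$ and $r_1(2)=2$, and let $\mu$ be uniform. Type $2sf_1$ imitates $sf_2$, so $u(\mu f_2)$ is $1/3$ for $\mu<1/2$ and $1$ for $\mu>1/2$. For $1/2-N^{-1/2}<\mu<1/2$, the laws $\mathrm{Bin}(N,\mu)$ and $\mathrm{Bin}(N,\mu+N^{-1/2})$ have total variation distance bounded away from $1$. The same then holds for the corresponding laws of $T_N$ in state 2. So any function of $T_N$ has mean squared errors at these two masses whose sum is bounded below. Integrating over $\mu$ bounds the left side of \eqref{eq:energy} below by a multiple of $N^{-1/2}$.
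\end{proof}

\section{Proof of the optimal rate}

Write $w=w_N$, $\eta=w+\omega(w)+\epsilon_N$ and $R=\max r_j(k)$, and let $\beta_j$ be the prior probability of state $j$. There are $J\ge2$ states, the case $J=1$ being trivial. Positive constants $c,C$ and implicit constants depend only on the continuum game and $\mu_0$. Since payoffs are bounded, we may assume that $\eta$ is as small as we like, and hence that $N$ is large. We use $1/N\le w^2$ and $\omega(s)\le(1+s/w)\omega(w)$ freely.

\subsection{Preliminaries}

Let $P_j$ be the law of the dataset $X$ in state $j$, in \emph{either} the continuum game or the finite-data game. Everything in this subsection holds for both, and every upper set is measurable in both. For an upper set $A\subseteq\cM$, let $b_j(A)=\inf\{s\ge0:sf_j\in A\}$. Then $b_j(\lambda A)=\lambda b_j(A)$ and $b_j(A)\le r_j(k)b_k(A)$.

Define the tube
\[
Z_j=\{x\in\cM:(|x|-Kw)f_j\le x\le(|x|+Kw)f_j\}.
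\]
By Hoeffding's inequality, we can fix the constant $K$ so that $P_j(Z_j)\ge1-N^{-2}$. For $x\in Z_j$,
\begin{equation}\label{eq:tube}
|x|>b_j(A)+Kw\ \Longrightarrow\ x\in A\ \Longrightarrow\ |x|\ge b_j(A)-Kw .
\end{equation}
For an interval $I$ of length $|I|$, comparing a Riemann sum with its integral gives
\begin{equation}\label{eq:size}
\big|P_j(|X|\in I)-G_j(I)\big|\le C\eta\big(\min(|I|,1)+w\big).
\end{equation}
Two consequences follow. For every upper set $A$,
\begin{equation}\label{eq:crude}
\big|P_j(A)-1+G_j(b_j(A))\big|\le C\eta .
\end{equation}
And if $|I|\ge w$ and $I$ lies in a fixed compact subinterval of $(0,1)$, then
\begin{equation}\label{eq:mass}
P_j(X\in Z_j,\ |X|\in I)\ge c|I| .
\end{equation}
The estimate \eqref{eq:crude} alone is too weak for our purpose. The next lemma shows that its error barely changes when $A$ is rescaled.

\begin{lemma}[Rescaling]\label{lem:scale}
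Let $A$ be an upper set, and suppose that $b=b_j(A)$ and $\lambda$ lie in a fixed compact subinterval of $(0,\infty)$. Then
\[
P_j(A)-P_j(\lambda A)=G_j(\lambda b)-G_j(b)+O\big(\eta(|\log\lambda|+w)\big).
\]
\end{lemma}

\begin{proof}
In the continuum game the error is zero. For the finite-data game, let $p_A(n)$ be the probability that $n$ draws from $f_j$, each of mass $1/N$, form a dataset in $A$. Put $\tau(A)=N^{-1}\sum_{n\ge0}(1-p_A(n))$, and set $g_{j,N}(n)=0$ for $n>N$.

The set $A$ contains every $x$ that exceeds $bf_j$ in all coordinates, and no $x$ that is below $bf_j$ in all coordinates. So $p_A(0)=0$, and for $n\geq1$ Hoeffding's inequality gives
\[
|p_A(n)-\one\{n>Nb\}|\le2|\cD|\exp\big(-c(n-Nb)^2/n\big).
\]
For a large constant $C_0$, these terms sum to $O(1/N)$ over $|n/N-b|>C_0w$. For the other $n$ we have $Ng_{j,N}(n)=g_j(b)+O(\eta)$. Hence $|b-\tau(A)|\le Cw$ and
\begin{equation}\label{eq:local}
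P_j(A)=P_j(|X|>b)+g_j(b)\big(b-\tau(A)\big)+O(\eta w).
\end{equation}
The same holds for $\lambda A$, with $\lambda b$ in place of $b$.

Let $NY_s$ have independent Poisson coordinates with means $Nsf_j(d)$. Since $\int_0^\infty\Pr(N|Y_s|=n)\,ds=1/N$ for every $n$, we have $\tau(A)=\int_0^\infty\Pr(Y_s\notin A)\,ds$. A change of variable gives
\[
\frac{\tau(\lambda A)}{\lambda}-\tau(A)=\int_0^\infty\big[\Pr(Y_{\lambda s}/\lambda\notin A)-\Pr(Y_s\notin A)\big]\,ds .
\]
Both random vectors have mean $sf_j$. By Poisson tail bounds, the range $|s-b|>C_0w$ contributes $O(1/N)$ if $C_0$ is large enough.

In the remaining range, corresponding coordinates have equal means, and variances whose ratio is $\lambda$. By the Berry--Esseen theorem, their distribution functions differ by at most $C(|\log\lambda|+N^{-1/2})$. Each one-dimensional section of $A$ is a half-line or empty. Replacing the independent coordinates one at a time therefore bounds the integrand by $C(|\log\lambda|+w)$. Thus
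\[
|\tau(\lambda A)-\lambda\tau(A)|\le Cw(|\log\lambda|+w).
\]
Now subtract \eqref{eq:local} for $\lambda A$ from \eqref{eq:local} for $A$. The result follows from \eqref{eq:size} and the bound $w\,|g_j(b)-\lambda g_j(\lambda b)|\le C\eta(|\log\lambda|+w)$.
\end{proof}

We will need to rescale by a different factor in each state. This is possible when the relevant imitation constraints are slack.

\begin{lemma}[Gluing]\label{lem:glue}
Let $A$ be a nonempty upper set with $b_j=b_j(A)$, and let $\lambda_1,\dots,\lambda_J>0$. Suppose that
\[
\lambda_jb_j\le r_j(k)\lambda_kb_k-(2R+3)Kw\quad\text{whenever }\lambda_j>\lambda_k .
\]
Then some upper set $\tilde A$ satisfies $\tilde A\cap Z_j=\lambda_jA\cap Z_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be the upward closure of $\bigcup_k(\lambda_kA\cap Z_k)$. Suppose that $x\in Z_j$ and $x\ge y\in\lambda_kA\cap Z_k$. We must show that $x\in\lambda_jA$. If $\lambda_k\ge\lambda_j$, this follows from $\lambda_kA\subseteq\lambda_jA$. Otherwise, \eqref{eq:tube} gives $(|x|+Kw)f_j\ge y\ge(\lambda_kb_k-2Kw)f_k$. Hence $|x|+Kw\ge r_j(k)\lambda_kb_k-2RKw$. So $|x|>\lambda_jb_j+Kw$, and \eqref{eq:tube} applies again.
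\end{proof}

\subsection{The upper bound}

Take the two games in either order, and denote their laws, objectives and outcomes by $(P,\Phi,U)$ and $(P',\Phi',U')$. Suppose that, for some state $i$ and some $\mu\in[\mu_0,1-\mu_0]$,
\[
U(\mu f_i)<v<v'<U'(\mu f_i),\qquad v'-v\ge2w .
\]
It suffices to show that $v'-v\le C\eta$. By Proposition \ref{prop:sep}, $A=\{U>v\}$ maximizes $\Phi_v$ and $A'=\{U'>v'\}$ maximizes $\Phi'_{v'}$. We have $b_i(A')\le\mu\le b_i(A)$. Let $H=\{k:\theta_k>(v+v')/2\}$. Then $\theta_k-v\ge w$ for $k\in H$, and $v'-\theta_k\ge w$ for $k\notin H$.

\textbf{Step 1: states in $H$ have thresholds bounded away from 1.} Distinct distributions have $r_j(k)>1$. Fix $\mu_1<\mu_2<1$ with $\mu_1r_j(k)>1$ for all $j\ne k$. For $k\in H$, let $B=\{x:x\ge\mu_1f_k\}$. Since $|X|\le1$, \eqref{eq:tube} gives $P_j(B)\le N^{-2}$ for $j\ne k$. Hence
\[
0\ge\Phi_v(A\cup B)-\Phi_v(A)\ge\beta_kwP_k(B\setminus A)-2N^{-2}.
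\]
If $b_k(A)>\mu_2$, then $P_k(B\setminus A)\ge c$ by \eqref{eq:tube} and \eqref{eq:mass}, a contradiction. So $b_k(A)\le\mu_2$ for all $k\in H$.

\textbf{Step 2: trimming $A'$.} Let $A^\circ\subseteq A'$ be the upward closure of $A'\cap\bigcup_{k\in H}Z_k$. Then $P_k'(A'\setminus A^\circ)\le N^{-2}$ for $k\in H$, and
\[
0\le\Phi'_{v'}(A')-\Phi'_{v'}(A^\circ)\le2N^{-2}-w\sum_{j\notin H}\beta_jP_j'(A'\setminus A^\circ).
\]
So $A^\circ$ maximizes $\Phi'_{v'}$ to within $2N^{-2}$, and $P_i'(A'\setminus A^\circ)\le CN^{-2}/w$.

Write $b_j=b_j(A)$ and $b_j'=b_j(A^\circ)$. We have
\begin{equation}\label{eq:bi}
b_i'\le\mu+(2K+1)w .
\end{equation}
Otherwise $A'\setminus A^\circ$ would contain all $x\in Z_i$ with $\mu+Kw<|x|<\mu+(K+1)w$, which have probability at least $cw$. In particular, $A^\circ$ and $H$ are nonempty.

If $sf_j\in A^\circ$, then $sf_j\ge y$ for some $y\in A^\circ\cap Z_k$ with $k\in H$, and $y\ge(b_k'-2Kw)f_k$ by \eqref{eq:tube}. Therefore
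\begin{equation}\label{eq:supp}
b_j'\ge\min_{k\in H}r_j(k)b_k'-2RKw\quad\text{for all }j .
\end{equation}

\textbf{Step 3: all thresholds are of order one.} Suppose first that $b_i'\le\mu_0/2$, and put $\Delta_j=(G_j(b_j)-G_j(b_j'))^+$. Compare $A$ with $A\cup A^\circ$ under $\Phi_v$, and $A^\circ$ with $A\cap A^\circ$ under $\Phi'_{v'}$. By \eqref{eq:crude},
\[
\sum_j\beta_j(\theta_j-v)\Delta_j\le C\eta,\qquad\sum_j\beta_j(\theta_j-v')\Delta_j\ge-C\eta .
\]
Since $\Delta_i\ge G_i(\mu_0)-G_i(\mu_0/2)>0$, subtracting gives $v'-v\le C\eta$, as required.

We may therefore assume that $b_i'>\mu_0/2$. The coordinates of $b$ are within a factor $R$ of each other, and so are those of $b'$. With Step 1 and \eqref{eq:bi}, this places all $b_j$ and $b_j'$ in $[\mu_0/(2R),R]$.

\textbf{Step 4: moving the two sets toward each other.} Let $z_j=\log(b_j/b_j')+\ell w$ and $h=K_1w$. The constant $K_1$ is chosen first and the constant $\ell$ second, and we take $N$ so large that $\ell w\le1$. Let $\delta_j$ be the Lebesgue measure of
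\[
[0,z_j^+]\setminus\bigcup_k[z_k-h,z_k].
\]
Then
\begin{equation}\label{eq:delta}
z_j-Jh\le\delta_j\le z_j^+,\qquad\text{and}\qquad\delta_j>\delta_k\ \Longrightarrow\ \delta_j-\delta_k\le z_j-z_k-h .
\end{equation}
If $\delta_j>\delta_k$, it follows that
\[
\frac{e^{\delta_j}b_j'}{e^{\delta_k}b_k'}\le\frac{b_j}{b_k}e^{-h}\le r_j(k)e^{-h},
\qquad
\frac{e^{-\delta_k}b_k}{e^{-\delta_j}b_j}\le\frac{b_k'}{b_j'}e^{-h}\le r_k(j)e^{-h}.
\]
All the numbers $e^{\pm\delta_j}$, $e^{\delta_j}b_j'$ and $e^{-\delta_j}b_j$ lie in a compact subinterval of $(0,\infty)$ that does not depend on $K_1$ or $\ell$. So we can fix $K_1$ such that Lemma \ref{lem:glue} applies both to $A^\circ$ with factors $e^{\delta_j}$ and to $A$ with factors $e^{-\delta_j}$.

Let $\bar\delta=\max_j\delta_j$. By \eqref{eq:bi} and $b_i\ge\mu$, we have $z_i\ge(\ell-C)w$. By \eqref{eq:supp} and $b_j\le r_j(k)b_k$, we have $\max_jz_j\le\max_{k\in H}z_k+Cw$. With \eqref{eq:delta}, this yields a constant $C_1\ge1$, independent of $\ell$, such that $\bar\delta\ge(\ell-C_1)w$ and $\max_{k\in H}\delta_k\ge\bar\delta-C_1w$. Take $\ell=3C_1$. Then
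\begin{equation}\label{eq:big}
\bar\delta\ge w,\qquad\delta_k\ge\bar\delta/2\ \text{ for some }k\in H .
\end{equation}

\textbf{Step 5: comparing the two moves.} Put
\[
m_j=G_j(b_j)-G_j(e^{-\delta_j}b_j),\qquad m_j'=G_j(e^{\delta_j}b_j')-G_j(b_j').
\]
The set glued from $A$ cannot improve on $A$, and the set glued from $A^\circ$ improves on $A^\circ$ by at most $2N^{-2}$. In state $j$, each glued set has the same probability as the corresponding rescaled set, to within $N^{-2}$. Lemma \ref{lem:scale} and $\bar\delta\ge w$ give
\begin{equation}\label{eq:two}
\sum_j\beta_j(\theta_j-v)m_j\le C\eta\bar\delta,\qquad\sum_j\beta_j(\theta_j-v')m_j'\ge-C\eta\bar\delta .
\end{equation}
Both $m_j$ and $m_j'$ have the form $\int_0^{\delta_j}\alpha e^sg_j(\alpha e^s)\,ds$, with $\alpha=e^{-\delta_j}b_j$ and $\alpha=b_j'$ respectively. When $\delta_j>0$, these two values of $\alpha$ differ by $O(w)$, by \eqref{eq:delta}. Hence $|m_j-m_j'|\le C\eta\bar\delta$, and \eqref{eq:two} implies
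\[
(v'-v)\sum_j\beta_jm_j\le C\eta\bar\delta .
\]
For the state $k$ in \eqref{eq:big}, Step 1 places $[e^{-\delta_k}b_k,b_k]$ in a fixed compact subinterval of $(0,1)$. So $m_k\ge c\bar\delta$, and $v'-v\le C\eta$. This proves part 1 of Theorem \ref{thm:rate}. \qed

\subsection{The lower bound}

Consider the example of Section \ref{sec:example}, and let $P_j$ and $\Phi$ refer to the finite-data game. Put $s=\kappa w$ for a small constant $\kappa\in(0,1)$; the constants below do not depend on $\kappa$. Let
\[
m=\tfrac13f_2=(\tfrac1{12},\tfrac16,\tfrac1{12}),\qquad z=\tfrac23(1-s)f_1=(1-s)(\tfrac13,\tfrac16,\tfrac16).
\]
Then $u(m)=0$ and $u(z)=-s/(2+2s)\le-s/3$. Suppose that $|u_N-u|<s/6$ at both points. With $v=-s/6$, the set $A=\{u_N>v\}$ contains $m$ and not $z$. The set
\[
\Lambda=\{x:\ x(2)\le(1+s)/6,\ \ x(3)\le(1-s)/6\}
\]
is the complement of an upper set, so $\Phi_v(A\cap\Lambda)\ge0$ by Proposition \ref{prop:sep}. We estimate the contribution of each state.

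\emph{State 3.} If $x\in Z_3\cap\Lambda$, then $x(1)$ and $x(2)$ are at most $1/12+O(w)$, and $x(3)\le z(3)$. So $x\le z$ and $x\notin A$. Hence $P_3(A\cap\Lambda)\le N^{-2}$.

\emph{State 2.} If $x\in Z_2\cap\Lambda$, then $|x|\le(1+s)/3+Kw$. If also $|x|\le(1-s)/3-Kw$, then $x\le\frac13(1-s)f_2\le z$. Hence $P_2(A\cap\Lambda)\le Cw$. As $\theta_2-v=s/6$, this state contributes at most $Cw^2$.

\emph{State 1.} Consider the datasets with
\[
|x(1)-\tfrac13|\le s,\qquad\tfrac16\le x(2)\le\tfrac{1+s}6,\qquad\tfrac{1-2s}6\le x(3)\le\tfrac{1-s}6 .
\]
They dominate $m$, so they lie in $A\cap\Lambda$. There are at least $c(Ns)^3$ of them. For each one, the sample size has probability at least $c/N$, and the relative entropy of $x/|x|$ with respect to $f_1$ is at most $Cs^2$. By Stirling's formula, each has probability at least $cN^{-2}\exp(-CNs^2)=cN^{-2-C\kappa^2}$. Choose $\kappa$ with $C\kappa^2\le1/4$. Since $s\ge\kappa N^{-1/2}$, we get $P_1(A\cap\Lambda)\ge c\kappa^3N^{-3/4}$.

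As $\theta_1-v\le-1/2$, we conclude that $\Phi_v(A\cap\Lambda)\le Cw^2-c\kappa^3N^{-3/4}$, which is negative for large $N$. This contradiction shows that the error at $m$ or at $z$ is at least $\kappa w/6$, and proves part 2 of Theorem \ref{thm:rate}. \qed

\section{Convergence of strategies}

\begin{proof}[Proof of Proposition \ref{prop:strat}]
\emph{Part 1.} Let $\pi_N$ be the face value in the $N$-trial game, and let $\xi_N=u_N-\pi_N$. The variable $\pi_N(T_N)$ is the best $L^2$ approximation of $\pi(T)$ by a function of $T_N$. Since $T_N\to T$ and continuous functions are dense in $L^2(q)$, it converges to $\pi(T)$. With Theorem \ref{thm:limit}, we get $\xi_N(T_N)\to\xi(T)$ in $L^2$.

Because $M_N\le T_N\to T$ and the order is closed, $M\le T$. The law of $T$ is fixed, so along the subsequence
\[
\E[\chi(T)\phi(T,M_N)]\to\E[\chi(T)\phi(T,M)]
\]
for all bounded Borel $\chi$ and bounded continuous $\phi$. Types with $\xi_N\le0$ are truthful, so $M=T$ on $\{\xi(T)<0\}$. Bayes' rule gives $\E[\xi_N(T_N)\phi(M_N)]=0$, and hence $\E[\xi(T)\phi(M)]=0$, for every bounded continuous $\phi$. Thus the law of $(T,M)$, weighted by $\xi^+(T)$, is an imitation plan. Part 2 of Theorem \ref{thm:main} completes the argument.

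\emph{Part 2.} Keep the values, prior and density of Section \ref{sec:example}, but take
\[
f_1=(\tfrac16,\tfrac16,\tfrac23),\qquad f_2=(\tfrac1{12},\tfrac14,\tfrac23),\qquad f_3=(\tfrac13,\tfrac13,\tfrac13).
\]
Let $S$ count the observations of outcomes 1 and 2, and let $Y$ count those of outcome 3. The likelihood ratio of state 3 to state 1 is $2^{S-Y}$, so $\pi_N$ has the sign of $S-Y$.

The count $S$ is a mixture of $\mathrm{Bin}(N,p)$ laws. The density of $p$ is $3(1-3p/2)^+$ in state 3 and $6(1-3p)^+$ in state 1. Their difference changes sign once, from negative to positive, at $p=2/9$. The binomial family has monotone likelihood ratios, so $D_k=P_3(S=k)-P_1(S=k)$ is positive exactly when $k\ge k_N$, for some $k_N$. Moreover $k_N/N\to2/9$, because $(N+1)D_k$ is the mean of this continuous difference under a $\mathrm{Beta}(k+1,N-k+1)$ law.

Given $S$, the split between outcomes 1 and 2 is independent of $Y$ and has the same law in states 1 and 3, while $Y$ is stochastically larger in state 1. So for every upper set $A$,
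\[
3\Phi_0(A)=P_3(A)-P_1(A)\le\sum_kD_kP_3(A\mid S=k)\le\sum_kD_k^+ .
\]
The set $\{S\ge k_N\}$ attains this bound. Every dataset with at most $N$ observations has positive probability, so every maximizer contains this set. By Proposition \ref{prop:sep}, $u_N>0$ exactly when $S\ge k_N$.

Now suppose that the state is 2 and $\mu>2/3$, an event of probability $1/27$. Then $S/N\to\mu/3>2/9$, so eventually $u_N(T_N)>0$. By Theorem \ref{thm:main}, the message satisfies $\pi_N(M_N)\ge u_N(M_N)=u_N(T_N)>0$. Its own counts therefore satisfy $S\ge k_N$ and $S>Y$. Also $M_N(1)\le T_N(1)\to\mu/12$. Hence $M_N$ approaches the compact set
\[
\big\{m:\ |m|\le1,\ \ m(1)+m(2)\ge\max(\tfrac29,m(3)),\ \ m(1)\le\tfrac1{12}\big\}.
\]
This set misses the rays of $f_1$ and $f_2$, on which $m(3)=2(m(1)+m(2))$. It also misses the ray of $f_3$, on which $m(1)+m(2)\ge2/9$ forces $m(1)\ge1/9$. So it lies at positive distance from $\cT$.
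\end{proof}

\end{document}
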